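# Chiral polytopes of rank at least four for almost simple groups with socle PSL(2,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every almost simple group $G$ with socle $\mathrm{PSL}_2(q)$ and every $n\ge4$, we decide whether $G$ is the automorphism group of a chiral $n$-polytope. In particular, we prove the conjecture of Leemans, Moerenhout and O'Reilly-Regueiro on $\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$, and we classify all the polytopes that occur in its open case. In ranks five and above, the whole family of groups yields exactly one chiral polytope.

## 1. Introduction

Throughout, $q=p^d\ge4$ with $p$ prime, $S=\mathrm{PSL}_2(q)$ and $L=\mathrm{PGL}_2(q)$. If $q=r^2$, we write $\bar z=z^r$ and let $\varphi\in\mathrm{P\Gamma L}_2(q)$ be the map $z\mapsto\bar z$.

### Previous results

Leemans and Moerenhout [7] determined which groups $S\le G\le\mathrm{P\Gamma L}_2(q)$ are automorphism groups of chiral polyhedra. In higher rank, the best general result I know is the following.

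**Theorem A** (Leemans, Moerenhout and O'Reilly-Regueiro [8]).

1. Neither $S$ nor $L$ is the automorphism group of a chiral polytope of rank at least 5.
2. $L$ is the automorphism group of a chiral 4-polytope if and only if $q\ge5$.
3. If $q\equiv1\pmod4$, then $S$ is the automorphism group of a chiral 4-polytope if and only if $q\ge13$.
4. If $q\equiv3\pmod4$ and $d$ is 1 or a prime power, then $S$ is the automorphism group of a chiral 4-polytope if and only if $q=p$ and the following condition holds.

> $(*)$ $p\equiv\pm1\pmod5$, and either $p\equiv7\pmod8$ or at least one of $3\pm2\sqrt5$, $(7\pm5\sqrt5)/2$ is a non-zero square in $\mathbb F_p$.

Condition $(*)$ restates the congruences of [8] by quadratic reciprocity, since the two conjugate pairs have products $-11$ and $-19$. The residue 10 modulo 11 is omitted in Theorem 1(4)(b) of the arXiv version of [8], but it appears in the theorem on type $[3,5,3]$ from which that item is derived.

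The authors of [8] conjectured that $S$ is the automorphism group of a chiral 4-polytope in all the remaining cases, the smallest being $q=3^{15}$. Theorem A does not treat groups other than $S$ and $L$. Small groups are covered by the computer-generated atlas [5], and Conder, Hubard and Pisanski [1] found a chiral 5-polytope of type $\{3,4,4,3\}$ with group $S_6\cong\mathrm{PSL}_2(9)\langle\varphi\rangle$. The analogous problem for regular polytopes was solved in [2].

### New results

**Theorem 1.** *Let $S\le G\le\mathrm{P\Gamma L}_2(q)$.*

**(I)** *$G$ is the automorphism group of a chiral 4-polytope if and only if one of the following holds:*

- *(a) $G=L$ and $q\ge5$;*
- *(b) $G=S$, $q\equiv1\pmod4$ and $q\ge13$;*
- *(c) $G=S$, $q=p\equiv3\pmod4$ and $(*)$ holds;*
- *(d) $G=S$, $q\equiv3\pmod4$ and $d$ has at least two distinct prime divisors;*
- *(e) $q$ is a square and $G=L\langle\varphi\rangle$;*
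- *(f) $q$ is an odd square, $q\ne9$, and $G=S\langle\varphi\rangle$.*

**(II)** *$G$ is the automorphism group of a chiral polytope of rank $n\ge5$ if and only if $n=5$, $q=9$ and $G=S\langle\varphi\rangle$. This polytope is unique up to isomorphism.*

Cases (a)–(c) are quoted from Theorem A. What is new is case (d), which is the conjecture of [8], together with the answer in every rank $n\ge4$ for all $G\not\le L$. (The comparison is with published papers; I have not had access to Moerenhout's doctoral thesis.)

Case (d) follows from a complete classification. For $g\in L$ put $T(g)=(\operatorname{tr}g)^2/\det g$. The order of a non-identity element $g$ depends only on $T(g)$, and we denote it by $m(T(g))$.

**Theorem 2.** *Let $q\equiv3\pmod4$ and $d>1$. For non-zero squares $X,Y,Z\in\mathbb F_q$ put*
$$K_1=\mathbb F_p(X,Y),\qquad K_2=\mathbb F_p(Y,Z),\qquad K_0=K_1\cap K_2,\qquad q_0=|K_0|.$$
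*Call $(X,Y,Z)$ admissible if*

- *(i) $K_1$ and $K_2$ are proper subfields of $\mathbb F_q$ that together generate it;*
- *(ii) $\Delta=(4-X)(4-Z)-4Y$ is a square in $\mathbb F_q$;*
- *(iii) $m(Y)\in\{q_0,\ (q_0-1)/2,\ (q_0+1)/2\}$.*

*Then applying $T$ to the three distinguished generators gives a bijection from the isomorphism classes of chiral 4-polytopes with group $S$ to the $\mathrm{Aut}(\mathbb F_q)$-orbits of admissible triples. Admissible triples exist if and only if $d$ is not a prime power.*

A chiral polytope and its mirror image are counted as isomorphic. None of the proofs below uses a computer.

## 2. Preliminaries

Maps are composed from right to left.

### 2.1 Chiral tuples

Let $G=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ with $n\ge4$. For $0\le i<j\le n-1$ put $\tau_{ij}=\sigma_{i+1}\cdots\sigma_j$ and $\tau_{ji}=\tau_{ij}^{-1}$, and put $\tau_{ii}=1$. Then $\tau_{ij}\tau_{jk}=\tau_{ik}$. For $I\subseteq\{0,\dots,n-1\}$ let $G_I=\langle\tau_{ij}:i,j\in I\rangle$. Call the generating tuple *chiral* if:

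- **(C1)** each $\sigma_i\ne1$, and $\tau_{ij}$ is an involution whenever $|i-j|\ge2$;
- **(C2)** $G_I\cap G_J=G_{I\cap J}$ for all $I,J$;
- **(C3)** no automorphism of $G$ inverts all of $\tau_{01},\dots,\tau_{0,n-1}$.

Condition (C3) says that no automorphism takes the tuple to its *mirror* $(\sigma_1^{-1},\sigma_1^2\sigma_2,\sigma_3,\dots,\sigma_{n-1})$.

By Schulte and Weiss [12], $G$ is the automorphism group of a chiral $n$-polytope exactly when it has a chiral tuple. Two tuples give isomorphic polytopes exactly when an automorphism of $G$ takes one to the other or to its mirror. The *dual* tuple $(\sigma_{n-1}^{-1},\dots,\sigma_1^{-1})$ is again chiral.

**Lemma 3.** *The following hold in a chiral tuple.*

1. *If $i$ and $j$ both differ from $k$ by at least 2, then $\tau_{ik}$ inverts $\tau_{ij}$.*
2. *If $|i-j|\ge3$, then $\sigma_i$ and $\sigma_j$ commute.*
3. *Every $\sigma_i$ has order at least 3.*

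*Proof.* Part 1 holds because $\tau_{ij}=\tau_{ik}\tau_{kj}$ is a product of two involutions. If $\tau_{ik},\tau_{il},\tau_{jk},\tau_{jl}$ are all involutions, then both factors of $\tau_{ik}\tau_{kj}$ invert $\tau_{kl}$, so $\tau_{ij}$ commutes with $\tau_{kl}$. This gives part 2.

Suppose $\sigma_s^2=1$. Put $I=\{0,\dots,s-1\}$, $J=\{s,\dots,n-1\}$ and $w=\tau_{0,n-1}$. All $\tau_{ij}$ with $i\in I$, $j\in J$ are involutions. As above, $G_I$ and $G_J$ commute, and $w$ inverts each $\tau_{0i}$ with $i\in I$ and each $\tau_{n-1,j}$ with $j\in J$.

If $w=gh$ with $g\in G_I$ and $h\in G_J$, then $h\in G_{I\cup\{n-1\}}\cap G_J=1$, and similarly $g=1$. This is impossible, so $G=(G_I\times G_J)\rtimes\langle w\rangle$. The automorphism that acts as $w$ on $G_I$, and fixes $G_J$ pointwise and fixes $w$, now violates (C3). ∎

In rank four we always write
$$a=\sigma_1\sigma_2,\quad b=\sigma_1\sigma_2\sigma_3,\quad c=\sigma_2\sigma_3,\quad H_1=\langle\sigma_1,\sigma_2\rangle,\quad H_2=\langle\sigma_2,\sigma_3\rangle .$$
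When $a,b,c$ are involutions, we have
$$\sigma_1=bc=a\sigma_2^{-1},\qquad\sigma_2=cba,\qquad\sigma_3=ab=\sigma_2^{-1}c .$$
By [12], given (C1), condition (C2) is equivalent to
$$\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=\langle\sigma_2\rangle\cap\langle\sigma_3\rangle=1,\qquad H_1\cap H_2=\langle\sigma_2\rangle. \tag{C2$'$}$$
In a chiral triple, $H_1$ and $H_2$ are proper and non-abelian. For instance, if $H_1$ were abelian then $\sigma_1^2=\sigma_2^{-2}\ne1$, contrary to (C2′).

### 2.2 Projective linear groups

We use the following standard facts; see [3] and [6, §II.8]. Every automorphism of a group $S\le G\le\mathrm{P\Gamma L}_2(q)$ is induced by conjugation in $\mathrm{P\Gamma L}_2(q)$, and $S$ has trivial centraliser there. Conjugation acts on values of $T$ through the associated field automorphism.

The non-identity elements of $L$ with a given fixed set in $\mathbb P^1(\overline{\mathbb F}_q)$ form, together with 1, an abelian subgroup. We call these subgroups *components*. They partition $L$ and are permuted by $\mathrm{P\Gamma L}_2(q)$. There are two kinds.

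- A *unipotent* component is conjugate to the group of translations $z\mapsto z+u$. Any two distinct unipotent components generate $S$.
- A *toral* component is cyclic of order $q\pm1$ and has index two in its normaliser in $L$, which is dihedral. If its order is $q-1$, its two fixed points lie in $\mathbb P^1(\mathbb F_q)$.

Every abelian subgroup of $L$ of order greater than 4 lies in a component.

Call $H\le L$ *small* if it normalises a component, and *large* otherwise. The group $S$ is large, and large subgroups have trivial centraliser in $L$.

**Dickson's theorem.** *A large subgroup of $L$ is either $L$-conjugate to $\mathrm{PSL}_2(K)$ or $\mathrm{PGL}_2(K)$ for a subfield $K\subseteq\mathbb F_q$ with $|K|\ge4$, or isomorphic to $A_4$, $S_4$ or $A_5$ with $p$ odd. For odd $p$, every subgroup $A_4$ of $L$ is $L$-conjugate to a subgroup of $\mathrm{PSL}_2(p)$.*

We call elements of $L$ *linear* and elements of $L\varphi$ *antilinear*. Every antilinear involution is $L$-conjugate to $\varphi$, by Lang's theorem; see also [4, Proposition 4.9.1].

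**Lemma 4.**

1. *If $H\le L$ is small and $|H|>4$, then the normaliser of $H$ in $\mathrm{P\Gamma L}_2(q)$ normalises a component.*
2. *A toral component normalised by an antilinear involution has order $q-1$.*
3. *For each subfield $K$, a large subgroup lies in at most one $L$-conjugate of $\mathrm{PGL}_2(K)$.*

*Proof.* (1) The group $H$ lies in a point stabiliser or in a dihedral group. So it has a non-trivial normal Sylow $p$-subgroup, or is cyclic, or is dihedral of order greater than 4. In each case a non-trivial characteristic subgroup of $H$ lies in a component.

(2) Suppose an antilinear involution $\psi$ normalises $\langle g\rangle$, where $g$ has order $q+1$. We have $T(g)=\lambda+\lambda^{-1}+2$, where $\lambda$ is the ratio of the eigenvalues of $g$. So $T(\psi g\psi)=T(g)^r$ gives $\psi g\psi=g^{\pm r}$. Applying $\psi$ twice gives $g=g^q=g^{-1}$, a contradiction.

(3) Let $\theta$ be the map $z\mapsto z^{|K|}$. Each conjugate of $\mathrm{PGL}_2(K)$ is $C_L(\theta')$ for some $\theta'\in L\theta$. If two elements of $L\theta$ centralise a large subgroup $H$, their quotient lies in $C_L(H)=1$. ∎

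The next reduction is the one used for regular polytopes in [2].

**Lemma 5.** *If $S\le G\le\mathrm{P\Gamma L}_2(q)$ has a chiral tuple with $n\ge4$, then $G$ is one of $S$, $L$, $S\langle\varphi\rangle$, $L\langle\varphi\rangle$. In particular, $g^2\in S$ for all $g\in G$.*

*Proof.* The involutions $\tau_{13}$ and $\tau_{0j}$ ($j\ge2$) generate $G$. So the image of $G$ in the cyclic group $\mathrm{P\Gamma L}_2(q)/L$ has order at most 2. If $G\not\le L$, then $G$ contains an antilinear involution, which is conjugate to $\varphi$. Since $\mathrm{P\Gamma L}_2(q)/S$ is abelian, it follows that $\varphi\in G$. ∎

## 3. Proof of Theorem 2

In this section $q\equiv3\pmod4$ and $d>1$. Since $d$ is odd, an element of $\mathbb F_q$ that satisfies a quadratic equation over a subfield lies in that subfield. We use traces, in the tradition of Macbeath [10].

The group $S$ contains no conjugate of any $\mathrm{PGL}_2(K)$, because non-squares of $K$ remain non-squares in $\mathbb F_q$. Elements of order at most 5 have $T$-values in $\mathbb F_{p^2}\cap\mathbb F_q=\mathbb F_p$. Dickson's theorem therefore gives:

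> **(D)** A large subgroup of $S$ with a $T$-value outside $\mathbb F_p$ is $L$-conjugate to $\mathrm{PSL}_2(K)$ for some subfield $K$.

**Lemma 6.** *Let $g,h\in S$ be non-commuting elements of order greater than 2 such that $gh$ is an involution. If $K=\mathbb F_p(T(g),T(h))\neq\mathbb F_p$, then $\langle g,h\rangle$ is $L$-conjugate to $\mathrm{PSL}_2(K)$.*

*Proof.* Point stabilisers in $S$ have odd order, and elements of order greater than 2 in a dihedral group commute. So $\langle g,h\rangle$ is large, and by (D) it is conjugate to $\mathrm{PSL}_2(K')$ for some $K'\supseteq K$.

Lift $g,h$ to $\mathrm{SL}_2(q)$. The trace of any word in the lifts is an integer polynomial in $\operatorname{tr}g$, $\operatorname{tr}h$ and $\operatorname{tr}gh=0$. These lie in $K$, so $K'=K$. ∎

### 3.1 Triples with prescribed traces

Let $X=x^2$, $Y$ and $Z=z^2$ be non-zero squares in $\mathbb F_q$. A *triple over $(X,Y,Z)$* is a triple $(\sigma_1,\sigma_2,\sigma_3)\in S^3$ with $T$-values $X,Y,Z$ for which $a,b,c$ are involutions. The next lemma holds over every finite field of odd order.

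**Lemma 7.** *The $L$-conjugacy classes of triples over $(X,Y,Z)$ correspond bijectively to the roots $u\in\mathbb F_q$ of*
$$u^2+xzu+X+Y+Z-4=0. \tag{1}$$
*This equation has discriminant $\Delta$, and passing to the mirror interchanges its roots.*

*Proof.* Let $V$ be the space of trace-zero $2\times2$ matrices with the form $(P,Q)=\operatorname{tr}PQ$. The group $L$ acts on $V$ by conjugation as $\mathrm{SO}(V)$, and $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$.

Lift $a,b,c$ to $A,B,C\in V$ of determinant 1, with $(B,C)=x$ and $(A,B)=z$. These lifts are unique up to a common sign. Put $u=(A,C)$. The Gram matrix of $A,B,C$ is
$$\Gamma(u)=\begin{pmatrix}-2&z&u\\ z&-2&x\\ u&x&-2\end{pmatrix},\qquad\det\Gamma(u)=-2(4-X-Z-u^2-xzu).$$

The trilinear form $\operatorname{tr}(CBA)$ on $V$ is alternating. So the Gram determinant of any three vectors is a fixed multiple of its square. The standard basis of $V$ has Gram determinant $-2$ and shows that the multiple is $-2$. Hence $T(\sigma_2)=Y$ is equivalent to (1).

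Conversely, if $u$ satisfies (1), then $\det\Gamma(u)=-2Y$. Non-degenerate symmetric forms over $\mathbb F_q$ are classified by dimension and discriminant. So $\Gamma(u)$ is the Gram matrix of a basis $A,B,C$ of $V$, unique up to $\mathrm O(V)$. These matrices have determinant 1, because $(P,P)=-2\det P$. This proves the correspondence.

The mirror replaces $(a,b,c)$ by $(a,b,bcb)$. Since $BCB^{-1}=-xB-C$, it preserves $x$ and $z$ and replaces $u$ by $-xz-u$. ∎

### 3.2 The intersection property

**Lemma 8.** *Suppose (i) holds, and take a triple over $(X,Y,Z)$. Then $H_i$ is $L$-conjugate to $\mathrm{PSL}_2(K_i)$ for $i=1,2$, and*
$$|H_1\cap H_2|=\begin{cases}q_0&\text{if }Y=4,\\ (q_0-\eta)/2&\text{otherwise,}\end{cases}$$
*where $\eta=\pm1$ is the quadratic character of $Y-4$ in $K_0$.*

*Proof.* Condition (i) gives $X\notin K_2$ and $Z\notin K_1$. No $\sigma_i$ is an involution, as $XYZ\ne0$. Also $\sigma_1,\sigma_3\neq1$ as $X,Z\ne4$, and $\sigma_2\ne1$ as $\sigma_1\ne a$.

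If $\sigma_1$ and $\sigma_2$ commuted, then diagonalising $a$ and $\sigma_2$ together over $\overline{\mathbb F}_q$ would give $X=4-Y\in K_2$. So Lemma 6 applies to $H_1$, and likewise to $H_2$.

Consequently there is a conjugate $R_i$ of $M_2(K_i)$ in $M_2(\mathbb F_q)$ whose elements of determinant 1 are exactly the lifts of the elements of $H_i$. We use the following property of $R_i$. If an element of $R_i$ is an $\mathbb F_q$-combination of linearly independent elements of $R_i$, then the coefficients lie in $K_i$.

Let $\Sigma\in R_1\cap R_2$ be a lift of $\sigma_2$ of determinant 1, and let $y\ne0$ be its trace. Put $V_i=V\cap R_i$ and $V_0=V_1\cap V_2$. We show that $R_1\cap R_2$ centralises $\Sigma$. Suppose instead that some $W\in R_1\cap R_2$ does not commute with $\Sigma$.

*Step 1: $V_0$ contains a basis of $V$.* The trace-zero parts $E_1,E_2$ of $\Sigma,W$ lie in $V_0$ and span a plane in $V$. If this plane is non-degenerate, then $E_1E_2-E_2E_1\in V_0$ is non-zero and orthogonal to it, and so completes a basis.

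Suppose the plane is degenerate. Its radical is then spanned by a $K_0$-combination $E$ of $E_1,E_2$, and some $E'\in\{E_1,E_2\}$ is non-isotropic. In each of the non-degenerate three-dimensional spaces $V_1$, $V_2$ and $V$, there is a unique isotropic vector $E''\perp E'$ with $(E,E'')=1$. By uniqueness in $V$, we get $E''\in V_0$. Then $E,E',E''$ is a basis.

It follows that $V_0$ is three-dimensional over $K_0$, and that $V_i$ is its $K_i$-span.

*Step 2: a contradiction.* Consider the bilinear form $\beta(P,Q)=\operatorname{tr}(P\Sigma^{-1}Q)$ on $V$. It takes values in $K_0$ on $V_0$. It is non-degenerate: if $\beta(P,V)=0$, then $P$ is a scalar multiple of $\Sigma$, and so $P=0$ because $y\ne0$. Moreover $\beta(A,C)=0$, because $a\sigma_2^{-1}c=b$ is an involution.

Choose $K_0$-bases $(\alpha_s)$ of $K_1$ and $(\gamma_t)$ of $K_2$. Since $A\in V_1$ and $C\in V_2$, we can write
$$A=\sum_s\alpha_sA_s,\qquad C=\sum_t\gamma_tC_t,\qquad A_s,C_t\in V_0 .$$
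The degrees of $K_1$ and $K_2$ over $K_0$ are coprime, so the products $\alpha_s\gamma_t$ are linearly independent over $K_0$. Hence $\beta(A_s,C_t)=0$ for all $s,t$.

The span of the $A_s$ and the span of the $C_t$ thus have dimensions summing to at most 3. So one of them is a line. If $A$ is a multiple of $P\in V_0$, then
$$X=T(a\sigma_2^{-1})=\operatorname{tr}(P\Sigma^{-1})^2/\det P\in K_0 .$$
In the other case $Z\in K_0$ in the same way. Both conclusions contradict (i).

Therefore $R_1\cap R_2$ lies in the centraliser $\mathbb F_q+\mathbb F_q\Sigma$ of $\Sigma$, and so $R_1\cap R_2=K_0+K_0\Sigma$. The equation $\det(s+t\Sigma)=s^2+yst+t^2=1$ has $2q_0$ solutions in $K_0^2$ if $Y=4$, and $q_0-\eta$ solutions otherwise. Dividing by $\pm1$ completes the proof. ∎

Under (i), the order $m(Y)\ge3$ of $\sigma_2$ divides $|H_1\cap H_2|$. The three numbers in (iii) are pairwise coprime. Hence
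$$H_1\cap H_2=\langle\sigma_2\rangle\iff\text{(iii) holds.} \tag{2}$$

### 3.3 The bijection

Take a chiral triple for $S$. Its $T$-values $X,Y,Z$ are non-zero squares by Lemma 3, and (ii) holds by Lemma 7. The fields $K_1,K_2$ are proper by Lemma 6, because $H_1,H_2$ are proper and non-abelian.

The field $K=\mathbb F_p(X,Y,Z)$ contains $u$ and the square roots of $X,Y,Z$. Applying Lemma 7 over $K$ and over $\mathbb F_q$ shows that the triple is conjugate into $\mathrm{PSL}_2(K)$. So $K=\mathbb F_q$, which gives (i). Finally, (iii) follows from (2).

Conversely, let $(X,Y,Z)$ be admissible. Lemma 7 provides a triple over it, and this triple generates $S$ by Lemma 8 and (D). The elements $\sigma_1,\sigma_2$ do not commute, so they lie in different components, and $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$. The same holds for $\sigma_2,\sigma_3$. Together with (2), this gives (C2′).

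An automorphism taking the triple to its mirror must fix $X,Y,Z$. These generate $\mathbb F_q$, so the automorphism is induced by $L$, and Lemma 7 gives $\Delta=0$. But then $(4-X)(4-Z)=4Y\ne0$, so $X\in K_2$, a contradiction. Thus (C3) holds.

By Lemma 7, any two triples over $(X,Y,Z)$ are conjugate up to mirror. This establishes the bijection.

### 3.4 Existence

If $d$ is a prime power, the subfields of $\mathbb F_q$ form a chain and (i) fails.

Otherwise write $d=ef$ with $e,f$ coprime and $3\le e\le f-2$. Put $K=\mathbb F_{p^e}$, $K'=\mathbb F_{p^f}$ and $Q=p^f$. Fix a non-zero square $Y\in\mathbb F_p$ with $m(Y)\in\{p,(p\pm1)/2\}$; the choice $Y=4$ always works. Fix a square $X$ that generates the field $K$. Then $\theta=4-4Y/(4-X)$ also generates $K$, so it has degree $e$ over $K'$.

For $z\in K'$ and $Z=z^2$ we have $\Delta=(4-X)(\theta-z^2)$. Its norm to $K'$ is
$$P(z)=N_{\mathbb F_q/K'}(4-X)\prod_{j=0}^{e-1}\bigl(\theta^{Q^j}-z^2\bigr).$$
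This is a squarefree polynomial of degree $2e$ over $K'$ with no root in $K'$. Also, $\Delta$ is a square in $\mathbb F_q$ exactly when $P(z)$ is a square in $K'$.

Let $\chi$ be the quadratic character of $K'$. Weil's bound for a squarefree polynomial [9, Theorem 5.41] states that
$$\Bigl|\sum_{z\in K'}\chi(P(z))\Bigr|\le(\deg P-1)\sqrt Q .$$
So the number of $z\in K'$ for which $\Delta$ is a square differs from $Q/2$ by at most $(e-\frac12)\sqrt Q$.

Since $f$ is odd and $Q\ge3^5$, fewer than $2Q^{1/3}<\sqrt Q$ elements lie in proper subfields of $K'$. The number of generators $z$ of the field $K'$ for which $\Delta$ is a square therefore exceeds
$$\tfrac12\sqrt Q\,\bigl(\sqrt Q-2e-1\bigr).$$
This is positive, because $\sqrt Q\ge3^{(e+2)/2}>2e+1$. For each such $z$, the triple $(X,Y,z^2)$ is admissible, with $K_1=K$, $K_2=K'$ and $q_0=p$. This proves Theorem 2. ∎

**Corollary 9.** *Let $p\equiv3\pmod4$, and let $e<f$ be odd primes. The number of chiral 4-polytopes with group $\mathrm{PSL}_2(p^{ef})$ is*
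$$\frac{\nu(p)\,(p^e-p)\,p^f}{4ef}\Bigl(1+O\bigl(e\,p^{-f/2}\bigr)\Bigr),$$
*with an absolute implied constant. Here $\nu(3)=1$, and $\nu(p)=1+\frac12\Phi(\frac{p-1}2)+\frac12\Phi(\frac{p+1}2)$ for $p\ge7$, where $\Phi$ is Euler's function.*

*Proof.* Condition (i) forces $(K_1,K_2)=(K,K')$ or $(K',K)$, and the two cases are symmetric. In the first there are $\nu(p)$ choices of $Y$ and $(p^e-p)/2$ choices of $X$. By the count above, each pair has $Q/4+O(e\sqrt Q)$ choices of $Z$. Every Galois orbit has length $ef$. ∎

**Remark.** The idea of combining a unipotent $\sigma_2$ with two subfields of coprime degree comes from [8, §6]. The intersection property conjectured there for that construction is the case $Y=4$, $q_0=p$ of Lemma 8. The auxiliary conjecture on primitive elements in [8, §6] is not needed here.

## 4. Rank four with antilinear elements

**Proposition 10.** *Let $q=r^2$. Then $L\langle\varphi\rangle$ has a chiral triple. So does $S\langle\varphi\rangle$ if $r$ is odd and $r\ge5$.*

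*Proof.* For $r=2$ we have $L\langle\varphi\rangle\cong\mathrm{PGL}_2(5)$, and Theorem A applies. Let $r\ge3$. As in [8, §4], we place $H_1$ and $H_2$ in point stabilisers. Put
$$a(z)=1-\bar z,\qquad\sigma_1=a\sigma_2^{-1},\qquad\sigma_3=\sigma_2^{-1}c,$$
where $\sigma_2$ and $c$ are chosen in one of two ways.

*Family I.* Let $\mu$ be a primitive element of $\mathbb F_q$. If $r\equiv1\pmod4$, we also allow $\mu$ to be the square of a primitive element. In both cases $\langle\mu\bar\mu\rangle$ contains $-1$. Put
$$\sigma_2(z)=\mu\bar z,\qquad c(z)=\frac{tz}{z-t},\qquad t=\frac{\mu}{1+\mu}.$$

*Family II.* Let $r\equiv3\pmod4$ and $r\ge7$. Let $\mu$ be a square root of a primitive element of $\mathbb F_r$, so that $\bar\mu=-\mu$ and $\mu^2\neq\pm1$. Put
$$\sigma_2(z)=\mu z,\qquad c(z)=\frac{t\bar z}{\bar z-\bar t},\qquad t=\frac{\mu(1+\mu)}{1+\mu^2}.$$

In both families $\mathbb F_p(\mu)=\mathbb F_q$, $\mu\bar\mu\ne1$ and $\sigma_2^2\ne1$. We have $t=\mu(1-t)$ in Family I and $t=\mu(1-\bar t)$ in Family II. Substitution shows that $a$ and $c$ are involutions, that $c(1)=\mu$, and that
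$$\sigma_1\text{ fixes }\infty,t;\qquad\sigma_2\text{ fixes }0,\infty;\qquad\sigma_3\text{ fixes }0,1 .$$
The map $b=a\sigma_3$ is linear and interchanges 0 and 1, so it is an involution. Thus (C1) holds.

*The intersection property.* An element of $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle$ is linear, because one of $\sigma_1,\sigma_2$ is linear. It fixes $0,\infty,t$, so it is trivial. An element of $\langle\sigma_2\rangle\cap\langle\sigma_3\rangle$ fixes $0,\infty,1$, so it is 1 or $\varphi$. But $\varphi\notin\langle\sigma_2\rangle$: this is clear in Family II, and follows from $\mu\notin\mathbb F_r$ in Family I.

Let $D$ be the subgroup of $L\langle\varphi\rangle$ fixing both 0 and $\infty$. The stabiliser of each of these points is the semidirect product of a unipotent component with $D$. The group $H_1$ fixes $\infty$ and $H_2$ fixes 0. Let $D_1,D_2$ be their respective projections to $D$. Since $H_1\cap H_2\le D$, we have $H_1\cap H_2\le D_1\cap D_2$.

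In Family I, $c$ projects to $z\mapsto-z$, which lies in $\langle\sigma_2^2\rangle$. So $D_2=\langle\sigma_2\rangle$.

In Family II, $a$ and $c$ project to the involutions $z\mapsto-\bar z$ and $z\mapsto-(t/\bar t)\bar z$. Both normalise $\langle\sigma_2\rangle$, so $\langle\sigma_2\rangle$ has index two in each $D_i$. Now
$$t/\bar t=\frac{1+\mu^2+2\mu}{\mu^2-1}\notin\mathbb F_r\cup\mu\mathbb F_r ,$$
whereas $\langle\mu\rangle\subseteq\mathbb F_r\cup\mu\mathbb F_r$. Hence $D_1\ne D_2$, and $D_1\cap D_2=\langle\sigma_2\rangle$. So (C2′) holds in both families.

*The generated group.* Let $G=\langle\sigma_1,\sigma_2,\sigma_3\rangle$. The linear maps $\sigma_2^2$ and $a\sigma_2^2a$ have fixed sets $\{0,\infty\}$ and $\{1,\infty\}$, so their commutator is a non-trivial translation.

Let $g=\sigma_1:z\mapsto1-z/\mu$ in Family I, and $g=\sigma_2$ in Family II. The multiplier of $g$ generates $\mathbb F_q$ as a ring, so $H_1$ contains all translations. Since $c$ moves $\infty$, the group $G$ contains two unipotent components. Hence $S\le G$, and $G\supseteq S\langle a\rangle=S\langle\varphi\rangle$.

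In both families $G=\langle a,c,g\rangle$ and $c\in S\langle\varphi\rangle$; note that $-1$ is a square in $\mathbb F_q$. Therefore $G=S\langle\varphi\rangle$ if $\mu$ is a square in $\mathbb F_q$, and $G=L\langle\varphi\rangle$ otherwise. For even $r$ these two groups coincide.

So Family I gives $L\langle\varphi\rangle$ for all $r\ge3$, and $S\langle\varphi\rangle$ for $r\equiv1\pmod4$. In Family II the order $2(r-1)$ of $\mu$ divides $(q-1)/2$, so $G=S\langle\varphi\rangle$.

*Chirality.* Suppose $h\in\mathrm{P\Gamma L}_2(q)$ inverts $\sigma_1$ and centralises $a$. Then $ah$ inverts $\sigma_2$. Both $h$ and $ah$ normalise $H_1$, so they fix its unique fixed point $\infty$. One of them inverts $g$. Comparing multipliers shows that some field automorphism takes $\mu$ to $\mu^{-1}$. As $\mu$ generates the field $\mathbb F_q$, this automorphism has order two. So $\mu\bar\mu=1$, a contradiction. Thus (C3) holds. ∎

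## 5. The exceptional group in rank four

The group $\mathrm{PSL}_2(9)\langle\varphi\rangle\cong S_6$ lies in the range of the atlas [5]. We give a direct argument.

**Proposition 11.** *$S_6$ has no chiral triple.*

*Proof.* Suppose it has one. Let $\operatorname{ind}g$ be 6 minus the number of cycles of $g$. We have $\sigma_2abc=1$, and these elements generate a transitive group. The Riemann–Hurwitz inequality [11] gives
$$\operatorname{ind}\sigma_2+\operatorname{ind}a+\operatorname{ind}b+\operatorname{ind}c\ge10 .$$
The same holds after applying an outer automorphism $\omega$. The sum $\operatorname{ind}g+\operatorname{ind}\omega(g)$ is 4 for every involution, and it is 6 for 4-cycles and for elements of order 3. Adding the two inequalities excludes these last two possibilities for $\sigma_2$.

Three cases remain. We use repeatedly that $a$ inverts $\sigma_3$ and that $S_6=\langle H_2,a\rangle$.

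*Case 1: $\sigma_2$ has order 5.* Neither $a$ nor $c$ centralises or inverts $\sigma_2$. So each $H_i$ has a non-normal Sylow 5-subgroup, and is isomorphic to $A_5$, $S_5$, $A_6$ or $S_6$. Both then contain the normaliser of $\langle\sigma_2\rangle$ in $A_6$, which has order 10. This contradicts (C2′).

*Case 2: $\sigma_2$ has cycle type $(4,2)$.* One of $a,c$ is odd. Using duality and automorphisms, we may assume that $\sigma_2=(1234)(56)$ and that $c$ is one of $(56),(13),(12),(15)$.

- If $c=(56)$, then $H_2$ is abelian.
- If $c=(13)$, then $\sigma_3$ is an involution.
- If $c=(12)$, then $\sigma_3^3=(56)$, so $H_2$ and $a$ preserve $\{5,6\}$.
- If $c=(15)$, then $\sigma_3=(165432)$, so $H_2$ and $a$ preserve the partition $135\,|\,246$.

Each conclusion is impossible.

*Case 3: $\sigma_2$ has order 6.* Using automorphisms, take $\sigma_2=(123)(45)$. By (C2′) and duality, we may assume $(12)\notin H_2$. Then no transposition in $H_2$ moves 1, 2 or 3. So the transpositions of $H_2$ are either the three on $\{4,5,6\}$, or $(45)$ alone.

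In the first event, $H_2=\langle(123)\rangle\times\mathrm{Sym}\{4,5,6\}$ and $c\in\{(46),(56)\}$. The orbits of $\sigma_3$ are $\{1,2,3\}$ and $\{4,5,6\}$. So $H_2$ and $a$ preserve this partition, which is impossible.

In the second event, $H_2$ preserves $\{4,5\}$ and is non-abelian, so $H_2=\mathrm{Alt}\{1,2,3,6\}\times\langle(45)\rangle$. After conjugating by a power of $\sigma_2$, we have $c=(16)(23)$ or $c=(16)(23)(45)$. The first choice gives $\sigma_3^3=\sigma_2^3\neq1$, contrary to (C2′). So the second holds, and $\sigma_3=(163)$.

Now $a$ inverts $(163)$ and does not preserve $\{4,5\}$. After conjugating by $(45)$ if necessary, $a=(ij)(24)$ with $i,j\in\{1,3,6\}$. If $(ij)=(13)$, then $\sigma_1=(2345)$, and conjugation by $(24)$ violates (C3). Otherwise $a$ moves 6, and $H_1$ contains $(123)$, $(45)$ and $a(45)a=(25)$. Then $H_1=S_6$, a contradiction. ∎

Theorem 1(I) now follows from Lemma 5, Theorems A and 2, and Propositions 10 and 11.

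## 6. Ranks five and above

Let $S\le G\le\mathrm{P\Gamma L}_2(q)$ have a chiral tuple with $n\ge5$. By Lemmas 3 and 5, each $\sigma_i^2$ is a non-trivial element of $S$.

If $|i-j|\ge3$, then $\langle\sigma_i,\sigma_j\rangle=\langle\sigma_i\rangle\times\langle\sigma_j\rangle$ has order at least 9. Its intersection with $L$ is abelian of order greater than 4, so it lies in a component.

### 6.1 Rank at least six

If $n\ge6$, then $\sigma_1^2$ and $\sigma_5^2$ lie in a common component $C$. The elements $\sigma_1,\sigma_2$ centralise $\sigma_5^2$. The $\sigma_i$ with $i\ge4$ centralise $\sigma_1^2$, and $\tau_{03}=\sigma_1\sigma_2\sigma_3$ inverts $\sigma_1^2$. So $G$ normalises $C$. This is impossible, as $S$ is large.

### 6.2 Rank five

Let $n=5$, and put
$$w=\tau_{04},\quad a=\tau_{02},\quad M=G_{\{0,1,2,4\}},\quad F=G_{\{0,1,2,3\}},$$
$$N=G_{\{0,1,2\}}\cap L,\qquad U=\langle\sigma_1,\sigma_4\rangle\cap L .$$
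Let $C$ be the component containing $U$. By Lemma 3, $w$ inverts $\sigma_1$, $\sigma_4$ and $a$. Hence $N$ is normal in $M$. Also $S\not\le F$, since $\sigma_4^2\in S$ and $F\cap\langle\sigma_4\rangle=1$.

By duality we may assume that *if $\sigma_4$ is antilinear, then so is $\sigma_1$*. Then $\sigma_4\in\langle\sigma_1\rangle U$, so
$$G=\langle M,U\rangle=\langle M,F\rangle. \tag{3}$$

**Step 1: $N$ is large.** Since $|\langle\sigma_1,\sigma_2\rangle|\ge9$, we have $|N|>4$. If $N$ is small, then $M$ normalises a component $B$ by Lemma 4(1).

Suppose $B$ is unipotent. Its fixed point is fixed by $M$, hence by $\sigma_1^2$, and hence by $C$. By (3) it is fixed by $G$, which is impossible.

Suppose $B$ is toral. If $\sigma_1$ is linear, it has order greater than 2 in the dihedral group $N_L(B)$, so $\sigma_1\in B$. If $\sigma_1=\tau_{04}\tau_{41}$ is antilinear, then $M$ contains an antilinear involution. By Lemma 4(2), $B$ has two fixed points in $\mathbb P^1(\mathbb F_q)$. These are permuted by $\sigma_1$, so $\sigma_1^2\in B$. In both cases $B=C$. Then $G$ normalises $C$ by (3), which is impossible.

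**Step 2: $p$ is odd, $N\cong A_4$ and $F\cap L\cong A_5$.** The group $F\cap L$ contains $N$, so it is large. Suppose it is conjugate to $\mathrm{PSL}_2(K)$ or $\mathrm{PGL}_2(K)$, and let $P$ be the conjugate of $\mathrm{PGL}_2(K)$ containing it. Lemma 4(3), applied to $N$ and to $F\cap L$, shows that both $M$ and $F$ normalise $P$. So $P\cap S$ is a non-trivial normal subgroup of $S$. This forces $K=\mathbb F_q$ and $S\le F$, a contradiction.

By Dickson's theorem, $p$ is odd, and $N$ and $F\cap L$ are both among $A_4,S_4,A_5$. If $N$ were normal in $F$, then by (3) it would be normal in $G$, giving $S\le N\le F$. The only remaining possibility is the one claimed.

**Step 3: $\sigma_1,\sigma_4,w$ are linear, and $p=3$.** Suppose for the moment that $G\not\le L$. Since $N$ is conjugate into $\mathrm{PSL}_2(p)$, it is centralised by an antilinear involution $\psi$. As $C_L(N)=1$, no other antilinear element centralises $N$. Hence $M$ centralises $\psi$. Since $G$ has trivial centraliser, (3) shows that
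$$\psi\text{ does not centralise }U. \tag{4}$$

If $\sigma_1$ is antilinear, then $\sigma_1\psi$ is linear with square $\sigma_1^2\neq1$, so $\sigma_1\psi\in C$. Then $\sigma_1\psi$ and $\sigma_1$ both centralise $U$, contrary to (4).

So in all cases $\sigma_1$ is linear, and by our assumption so is $\sigma_4$. Steps 1 and 2 therefore apply to the dual tuple too, giving $N'=G_{\{2,3,4\}}\cap L\cong A_4$. Thus $\sigma_1\in N$ and $\sigma_4\in N'$ have order 3, and $U$ is non-cyclic of order 9. Hence $C$ is unipotent and $p=3$. Choose coordinates so that
$$\sigma_1(z)=z+1,\qquad\sigma_4(z)=z+t,\qquad t\notin\mathbb F_3 .$$

A linear map that inverts $\sigma_1$ has the form $z\mapsto s-z$, so it inverts all of $U$. If $w$ were antilinear, then $w\psi$ would be such a map. Since $w$ also inverts $U$, this would contradict (4). So $w$ is linear, and after a translation of coordinates $w(z)=-z$.

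**Step 4: $q=9$ and $G=S\langle\varphi\rangle$.** We have $G=\langle\sigma_1,\sigma_4,w,a\rangle$. If $a$ is linear, then $G\le L$, so $\sigma_2\in N$ and $\sigma_3\in N'$ also have order 3. Then $G$ is a quotient of the simple group $[3,3,3,3]^+\cong A_6$. So the tuple is that of the regular 5-simplex, contrary to (C3).

Hence $a$ is antilinear. It commutes with $w$, and it does not fix $\infty$ because $G$ does not. So $a(z)=\kappa/\bar z$, where $\kappa=\bar\kappa$ because $a^2=1$. Write
$$e_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad f_u=\begin{pmatrix}1&0\\u&1\end{pmatrix}.$$
Then $ae_ua=f_{\bar u/\kappa}$ and $\operatorname{tr}(e_uf_v)=2+uv$.

The group $N$ contains $\sigma_1a\sigma_1a=e_1f_{1/\kappa}$. In characteristic 3, the elements of $A_4$ have $T$-value 0 or 1. So $\kappa=\pm1$, and $f_1\in N$.

The group $F\cap L\cong A_5$ contains $f_1$ and the map $b=\tau_{03}=w\sigma_4^{-1}:z\mapsto t-z$. We compute $T(bf_1)=-t^2$. Every element of $A_5$ has $T$-value $s^2$, where $s\in\mathbb F_3$ or $s^2+s=1$, and in either case $s\in\mathbb F_9$. Since $-1$ is a square in $\mathbb F_9$, we get $t\in\mathbb F_9$.

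All four generators of $G$ therefore have coefficients in $\mathbb F_9\subseteq\mathbb F_q$. So $S\le\mathrm{PGL}_2(9)$, and $q=9$. As $\sigma_1,\sigma_4,w\in S$ and $a$ is an antilinear involution, $G=S\langle\varphi\rangle$.

**Step 5: uniqueness.** Suppose $\kappa=-1$. Then $a\varphi:z\mapsto-1/z$ lies in $\langle e_1,f_1\rangle=\mathrm{PSL}_2(3)\le F$, so $\varphi\in F$. Hence $F\cap L$ contains $b\varphi b\varphi$, which is the translation by $t-\bar t\notin\mathbb F_3$. Together with $\sigma_1$, this gives a subgroup of order 9 in $A_5$, which is impossible.

So $\kappa=1$, and the tuple is determined by $t\in\mathbb F_9\setminus\mathbb F_3$. Conjugation by $\varphi$ replaces $t$ by $\bar t$. Passing to the mirror inverts $\sigma_1$ and keeps $a,w,\sigma_4$; after conjugation by $w$, this replaces $t$ by $-t$. Thus (C3) requires $\bar t\ne-t$.

This leaves $t=\pm1\pm\sqrt{-1}$. These four values form a single orbit under $t\mapsto\bar t$ and $t\mapsto-t$, so there is at most one polytope. The chiral 5-polytope with group $S_6$ found in [1] shows that there is exactly one. This proves Theorem 1(II). ∎

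## References

1. M. Conder, I. Hubard and T. Pisanski, Constructions for chiral polytopes, *J. London Math. Soc.* 77 (2008).
2. T. Connor, J. De Saedeleer and D. Leemans, Almost simple groups with socle PSL(2,q) acting on abstract regular polytopes, *J. Algebra* 423 (2015).
3. L. E. Dickson, *Linear Groups with an Exposition of the Galois Field Theory*, Teubner, 1901.
4. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.
5. M. Hartley, I. Hubard and D. Leemans, Two atlases of abstract chiral polytopes for small groups, *Ars Math. Contemp.* 5 (2012).
6. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
7. D. Leemans and J. Moerenhout, Chiral polyhedra arising from almost simple groups with socle PSL(2,q), *J. Algebraic Combin.* (2016).
8. D. Leemans, J. Moerenhout and E. O'Reilly-Regueiro, Projective linear groups as automorphism groups of chiral polytopes, *J. Geom.* 108 (2017); arXiv:1606.08017.
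9. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
10. A. M. Macbeath, Generators of the linear fractional groups, *Proc. Sympos. Pure Math.* 12, Amer. Math. Soc., 1969.
11. R. Ree, A theorem on permutations, *J. Combin. Theory Ser. A* 10 (1971).
12. E. Schulte and A. I. Weiss, Chiral polytopes, in *Applied Geometry and Discrete Mathematics*, DIMACS Ser. 4, Amer. Math. Soc., 1991.
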